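# Density bounds for diffusion-limited aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract**

Diffusion-limited aggregation (DLA) is believed to grow clusters of density zero. Dembo and Junge recently showed that, on $\mathbb Z^d$ and for discs in the plane, the cluster misses some small positive fraction of the densest possible configuration. We prove that DLA with balls in $\mathbb R^d$ asymptotically fills at most the fraction $1/d$ of any large region. The same bound holds on the triangular and face-centered cubic lattices. On $\mathbb Z^2$ the bound is $1-1/\pi$, and on $\mathbb Z^d$ it is at most $\frac12+\frac1{2d}$. Explicit lower bounds for the radius follow, and limit shapes of optimal packing density are ruled out in dimensions $3$ to $9$. We also improve the bound of Benjamini and Yadin for DLA on a cylinder. The proof combines a positive definite kernel with a blow-up to the obstacle problem.

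## § 0. Introduction

Place a particle at the origin. Release further particles from far away, one at a time, and let each wander at random until it touches the cluster and sticks. How much room do $n$ particles take up? This is the model of Witten and Sander [WS]. Simulations show a thin branching tree, and the density of the cluster is expected to tend to zero. Kesten [K] proved that on $\mathbb Z^2$ the radius is $O(n^{2/3})$, so the cluster cannot be too thin. Showing that it cannot be too thick has been much harder.

The best results in this direction are due to Dembo and Junge [DJ]. On $\mathbb Z^d$ they found a small constant $\alpha>0$ such that a fraction $\alpha$ of a large cube stays vacant forever, except with probability exponentially small in its volume. They also showed that a fraction $\alpha$ of the first $n$ particles lies outside any fixed shape scaled to have just enough room for them. They proved this shape exclusion for discs in the plane too. For balls in higher dimensions they left it open, expecting that dimensions $3$, $8$ and $24$ could be reached through the solutions of the sphere packing problem. Earlier, Benjamini and Yadin [BY] had shown that DLA on a cylinder with a vertex transitive base has density at most $2/3$.

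We give explicit bounds for the density, by an argument that uses nothing about optimal packings. We do not prove that the density is zero. That conjecture, stated in [DJ], remains open.

The models are described in Section 1. Section 2 treats cylinders, where the idea is easiest to see. A positive definite kernel is summed over all pairs of particles. The off-diagonal terms form a martingale, the diagonal terms are known, and the total dominates the square of the density. Over a base of degree $q$ the density is at most $3/(q+3)$, and over a long cycle it is at most $\frac12+o(1)$ (Theorem 2.1).

A cylinder has a preferred direction of growth, and the whole space does not. In Section 3 we construct a kernel for every direction, and Section 4 collects the probability estimates. In Section 5 we show that a cluster of positive density must, at some place and on some scale, advance behind a flat front. The normal to this front supplies the direction.

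These steps are combined in Section 6. Choose units in which a particle has volume one, and let $A_\infty$ be the infinite cluster. For every $\varepsilon>0$ and every ball $B$ of sufficiently large radius $R$,
$$\mathbb P\bigl(\#(A_\infty\cap B)>(\kappa+\varepsilon)|B|\bigr)\le e^{-R}$$
(Theorem 6.1). Some values of $\kappa$, and the resulting constants $\alpha$ for shape exclusion (Corollary 6.3), are as follows.

| Model | $\kappa$ | $\alpha$ |
|---|---|---|
| $\mathbb Z^2$ | $1-1/\pi$ | $1/\pi$ |
| $\mathbb Z^d$ | at most $\frac12+\frac1{2d}$ | at least $\frac12-\frac1{2d}$ |
| triangular lattice | $1/2$ | $1/2$ |
| face-centered cubic lattice | $1/3$ | $2/3$ |
| discs in $\mathbb R^2$ | $1/2$ | $1-\sqrt3/\pi$ |
| balls in $\mathbb R^3$ | $1/3$ | $1-\sqrt2/\pi$ |

A cluster of $n$ balls of radius one in $\mathbb R^d$ therefore has radius at least $(1-o(1))(dn)^{1/d}$. The Appendix contains a Fourier estimate needed for lattices.

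Several ingredients come from elsewhere. Harmonic functions of the arrival point give martingales. This is the random form of Richardson's conservation laws for Hele-Shaw flow [R], which were studied numerically for DLA in [MM]. Dembo and Junge built such martingales from second differences of the lattice Green function and used them to bound an edge energy. Our kernels are close relatives of theirs, used in a different quadratic form. Bounding a density by a positive definite function is the method of Cohn and Elkies [CE]. Integrating Green functions in time to reach an obstacle problem is standard for Hele-Shaw flow [EJ] and internal aggregation [LP].

## § 1. Aggregation models

Throughout, $d\ge2$. The letters $C$ and $c$ denote positive constants that depend only on the model. The particles are centered at points $x_1=0,x_2,x_3,\dots$ of a space $X$. We write $A_n=\{x_1,\dots,x_n\}$ and $A_\infty=\bigcup A_n$, and $\mathcal F_n$ is the $\sigma$-field generated by $x_1,\dots,x_n$.

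**The Euclidean Model**

Here $X=\mathbb R^d$, and the particles are translates of the ball $Q=B(0,a)$ of volume one. Let $K(x)$ be the closed ball of radius $2a$ about $x$. Given $\mathcal F_j$, the law of $x_{j+1}$ is Brownian harmonic measure from infinity on
$$K_j=K(x_1)\cup\dots\cup K(x_j).$$
The operator $\Delta$ is the usual Laplacian. We set $\lambda(\xi)=|\xi|^2$ and $T=\mathbb R^d$.

**The Lattice Models**

Here $X$ is $\mathbb Z^d$, the triangular lattice, or the face-centered cubic lattice, scaled so that its Voronoi cell $Q$ has volume one. Let $S$ be the set of nearest neighbors of $0$, and let $K(x)=\{x\}\cup(x+S)$. The law of $x_{j+1}$ is harmonic measure from infinity on $K_j$ for simple random walk. This is the usual site model, in which a walker stops as soon as it is adjacent to the cluster.

Integrals over $X$ are now sums, and
$$\Delta u(x)=\gamma\sum_{s\in S}\bigl(u(x+s)-u(x)\bigr),\qquad \gamma=\frac{2d}{\sum_{s\in S}|s|^2}.$$
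The symbol of $-\Delta$ is
$$\lambda(\xi)=\gamma\sum_{s\in S}(1-\cos s\cdot\xi)=|\xi|^2+O(|\xi|^4).$$
Let $T$ be the Voronoi cell of $2\pi$ times the dual lattice. On $T$, $\lambda(\xi)$ is comparable to $|\xi|^2$. In all models Fourier inversion reads $u(x)=(2\pi)^{-d}\int_T\hat u(\xi)e^{ix\cdot\xi}d\xi$.

**Green Functions and Martingales**

We will use only two properties of these models. First, the cells $x_j+Q$ have disjoint interiors. In particular a ball of radius $r\ge1$ contains at most $Cr^d$ centers.

Second, the conditional law of $x_{j+1}$ is $\Delta G_j$, where $G_j\ge0$ is continuous and vanishes on $K_j$. For $d=2$, $G_j$ is a multiple of the Green function of the complement of $K_j$ with pole at infinity. For $d\ge3$, it is a multiple of the probability of never hitting $K_j$. See [LL, Chapter 6] for lattices. Thus
$$\mathbb E\bigl[u(x_{j+1})\mid\mathcal F_j\bigr]=\int G_j\,\Delta u\tag{1.1}$$
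whenever $u$ is continuous with compact support and $\Delta u$ is a finite measure. In $\mathbb R^d$ this follows from the case of smooth $u$ by mollification.

The following standard inequality will control all fluctuations.

**Lemma 1.1.** *Suppose $(\zeta_j)$ is adapted, with $|\zeta_j|\le b$ and $\sum_j\zeta_j^2\le V$ almost surely. Let $M_n=\sum_{j\le n}(\zeta_j-\mathbb E[\zeta_j\mid\mathcal F_{j-1}])$. Then for $0<\tau\le V/b$,*
$$\mathbb P\bigl(\sup_n|M_n|>\tau\bigr)\le2e^{-\tau^2/4V}.$$

**Proof.** Let $t=\pm\tau/2V$, so that $|t\zeta_j|\le\frac12$. Since $e^{y-y^2}\le1+y$ for $|y|\le\frac12$, the sequence $\exp(tM_n-t^2\sum_{j\le n}\zeta_j^2)$ is a supermartingale. Now apply the maximal inequality. ∎

## § 2. Cylinders

This section is independent of the later ones. Let $Y$ be a connected simple $q$-regular graph with $N$ vertices, where $q\ge2$. In the model of [BY], the seed is the layer $Y\times\{0\}$ of the cylinder $Y\times\mathbb Z$. Each walker starts at a uniform point of a layer above the cluster, and stops at the first site adjacent to the cluster. Let $x_1,x_2,\dots$ be the added sites. Let $T_m$ be the first $n$ for which $x_n$ has height $m$, so that $m\le T_m\le mN$.

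Let $\kappa_Y$ be the largest effective resistance between the ends of a vertical edge of $Y\times\mathbb Z$. Such an edge is in parallel with $q$ edge-disjoint paths of length three. Hence
$$\kappa_Y\le\frac3{q+3}\le\frac35.$$

**Theorem 2.1.** *For every $m$ we have $\mathbb E\,T_m\le\kappa_Y\,mN$. Almost surely,*
$$\limsup_{m\to\infty}\frac{\#\{j:x_j\text{ has height at most }m\}}{mN}\le\kappa_Y.$$

**Proof.** Let $u_1,\dots,u_N$ be real orthonormal eigenfunctions of the graph Laplacian of $Y$, with eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$. Set
$$h\bigl((y,s),(y',s')\bigr)=\sum_{l=1}^Nu_l(y)u_l(y')\int_{-\pi}^{\pi}\frac{2-2\cos\theta}{2-2\cos\theta+\lambda_l}\,e^{i(s-s')\theta}\frac{d\theta}{2\pi}.\tag{2.1}$$
The term $l=1$ equals $1/N$ if $s=s'$, and vanishes otherwise. The other terms are positive definite and decay exponentially in $|s-s'|$. On the diagonal, (2.1) is the spectral formula for the resistance of a vertical edge, so $h(x,x)\le\kappa_Y$.

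The Laplacian of $h(x,\cdot)$ is the vertical second difference of $\delta_x$. So once $x$ is occupied, $h(x,\cdot)$ is harmonic at every site that a walker visits before stopping. It is also bounded, and it has mean zero on every layer not containing $x$. By optional stopping, $\mathbb E[h(x_i,x_j)\mid\mathcal F_{j-1}]=0$ for $i<j$. Thus
$$M_n=\sum_{i<j\le n}h(x_i,x_j)$$
is a martingale with bounded increments.

If $n_s$ of the first $n$ sites have height $s$, then
$$\frac1N\sum_sn_s^2\le\sum_{i,j\le n}h(x_i,x_j)\le\kappa_Yn+2M_n.$$
At time $n=T_m$ only $m$ of the $n_s$ are nonzero. By the Cauchy–Schwarz inequality,
$$\frac{T_m^2}{mN}\le\kappa_YT_m+2M_{T_m}.$$
Taking expectations proves the first statement. Since $M_n=o(n)$ almost surely, we also obtain $\limsup T_m/(mN)\le\kappa_Y$.

It remains to show that late walkers do not fill the low layers. A walker that enters an occupied layer stops before leaving it with probability at least $p=(q+2)^{-N}$. While the top occupied layer has height $s\ge1$, at most $sN$ walkers are released. Each of them reaches height at most $s-\sqrt s$ with probability at most $(1-p)^{\sqrt s}$. By the Borel–Cantelli lemma, none does so for large $s$. Hence for large $m$ at most $T_{\lceil m+2\sqrt m\rceil}$ sites have height at most $m$. ∎

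If $Y$ is a discrete torus of dimension $d-1$, then (2.1) is a Riemann sum. As the side of the torus grows, $\kappa_Y$ tends to $1/d$, by the symmetry of the limiting integral.

## § 3. Dipole kernels

The kernel (2.1) is the interaction energy of two vertical dipoles. We now need a dipole in an arbitrary direction, and a kernel with bounded support.

On a lattice, let
$$\Omega(x)=(2\pi)^{-d}\int_T\frac{2-2\cos x\cdot\xi}{\lambda(\xi)}\,d\xi$$
be the effective resistance between $0$ and $x$. Then $\Delta\Omega=2\delta_0$, and so by symmetry
$$\Omega(s)=|s|^2/d\quad\text{for }s\in S.\tag{3.1}$$
Let $s_1,\dots,s_d$ be the standard basis of $\mathbb Z^d$. Define
$$\kappa=\begin{cases}\frac12+\frac14\Omega(2s_1)&\text{if }X=\mathbb Z^d,\\[2pt] 1/d&\text{in the other models.}\end{cases}$$
On $\mathbb Z^d$, harmonicity of $\Omega$ at $s_1$ gives
$$\Omega(2s_1)+2(d-1)\,\Omega(s_1-s_2)=2.\tag{3.2}$$
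Resistance is a metric, so $\Omega(2s_1)$ and $\Omega(s_1-s_2)$ are at most $2/d$. In particular $\kappa\le\frac12+\frac1{2d}$. On $\mathbb Z^2$ the classical value $\Omega(s_1-s_2)=2/\pi$ (see [S, §15]) gives $\kappa=1-1/\pi$.

**Lemma 3.1.** *For each unit vector $e$ there is an even signed measure $\sigma$ on $X$, supported in $B(0,C)$ and of total variation at most $C$, such that*

(i) *$\hat\sigma\ge0$, and $\hat\sigma(\xi)=(e\cdot\xi)^2+O(|\xi|^3)$ uniformly in $e$;*

(ii) *$\sigma\ge0$ outside $K(0)$;*

(iii) *$(2\pi)^{-d}\int_T\hat\sigma/\lambda\le\kappa$.*

**Proof.** In $\mathbb R^d$ take $\sigma=-\partial_e1_Q*\partial_e1_Q$. It is supported in $K(0)$, and $\hat\sigma=(e\cdot\xi)^2|\hat1_Q|^2$. Since $\hat 1_Q$ is radial, Plancherel's theorem shows that the integral in (iii) equals $|Q|/d=1/d$.

On a lattice we take $\hat\sigma=|\hat f|^2$, where $f$ is real and finitely supported, with
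$$\sum f(x)=0,\qquad\sum f(x)\,x=e.\tag{3.3}$$
Then (i) holds. By (3.3), $-\frac12\sum_{x,y}f(x)f(y)|x-y|^2=1$. So the integral in (iii) is
$$-\frac12\sum_{x,y}f(x)f(y)\Omega(x-y)=\frac1d+\frac12\sum_{x,y}f(x)f(y)\Bigl(\frac{|x-y|^2}d-\Omega(x-y)\Bigr).\tag{3.4}$$

The triangular and face-centered cubic lattices contain $d+1$ mutually adjacent points. These form a regular simplex, so (3.3) has a solution supported on them. Then $\sigma$ is supported in $K(0)$, and (3.4) equals $1/d$ by (3.1).

On $\mathbb Z^d$ we may suppose, after reflections, that $e=\sum c_is_i$ with $c_i\ge0$. Take $f=\sum c_i(\delta_{s_i}-\delta_0)$. Outside $K(0)$, $\sigma$ consists of the masses $c_ic_j\ge0$ at the points $s_i-s_j$, $i\ne j$. This proves (ii). Since $\sum_{i\ne j}c_ic_j\le d-1$, the quantity (3.4) is at most
$$\frac1d+\frac{d-1}2\Bigl(\frac2d-\Omega(s_1-s_2)\Bigr),$$
which equals $\kappa$ by (3.2). ∎

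**Proposition 3.2.** *There is an even $C^2$ function $\varphi$ on $\mathbb R^d$, with compact support and integral one, for which the following holds. For every unit vector $e$ and integer $r\ge2$ there are even functions $h=h_{e,r}$ and $\psi=\psi_{e,r}$ on $X$, supported in $B(0,Cr)$, such that*

(a) *$h$ is positive definite, $h(0)\le\kappa$, and $|h(y)|\le C(1+|y|)^{-d}$;*

(b) *for $i\le j$,*
$$\mathbb E\bigl[h(x_{j+1}-x_i)\mid\mathcal F_j\bigr]\le-\int G_j(x_i+y)\,\psi(y)\,dy;$$

(c) *as $r\to\infty$, $r^{d+2}\psi(y)-(\partial_e^2\varphi)(y/r)\to0$ uniformly in $y$ and $e$.*

**Proof.** We will choose an even function $\varphi_r$ on $X$, supported in $B(0,Cr)$, with $0\le\hat\varphi_r\le1$ and $\hat\varphi_r(0)=1$. With $\sigma$ from Lemma 3.1, put
$$\hat h=\hat\sigma\,\frac{1-\hat\varphi_r}{\lambda},\qquad\psi=-\sigma*\varphi_r.\tag{3.5}$$
By (i) and (iii), $h$ is continuous and positive definite, and $|h|\le h(0)\le\kappa$. Also $\Delta h=-\sigma-\psi$. The function $G_j(x_i+\cdot)$ is nonnegative and vanishes on $K(0)$, so by (ii) its integral against $\sigma$ is nonnegative. Thus (b) follows from (1.1) once $h$ is known to have compact support.

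Next,
$$r^{d+2}\psi(y)=-(2\pi)^{-d}\int_{rT}r^2\hat\sigma(\eta/r)\,\hat\varphi_r(\eta/r)\,e^{i\eta\cdot y/r}d\eta.$$
So (c) follows from (i) and dominated convergence, provided that
$$\hat\varphi_r(\eta/r)\to\hat\varphi(\eta),\qquad\hat\varphi_r(\eta/r)\le C(1+|\eta|)^{-d-3}\ \text{ on }rT.\tag{3.6}$$

In $\mathbb R^d$ let $\varphi$ be the convolution square of a smooth radial probability density supported in $B(0,\frac12)$. Let $\varphi_r=r^{-d}\varphi(\cdot/r)$. Then (3.6) is clear. If $\Gamma$ is the fundamental solution of $-\Delta$, then
$$h=-1_Q*1_Q*\partial_e^2(\Gamma-\Gamma*\varphi_r).$$
By the mean value property, $\Gamma-\Gamma*\varphi_r$ vanishes outside $B(0,r)$. Its second derivatives at $y\ne0$ are at most $C|y|^{-d}$. This gives the support and the decay of $h$.

For lattices, the choice of $\varphi_r$ and the same verifications are in Lemma A.1. ∎

## § 4. Regular histories

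In this section we isolate the facts that hold with high probability. The rest of the proof is deterministic. The future of the $i$-th particle is described by
$$\mu_i=\sum_{j>i}\delta_{x_j},\qquad\nu_i=\sum_{j\ge i}\Delta G_j,\qquad v_i=\sum_{j\ge i}G_j.$$
The functions $v_i$ are nonnegative and decrease with $i$. Wherever $v_i$ is locally bounded, $\Delta v_i=\nu_i$.

Let $B$ be a ball of large radius $R$, let $2B$ be its concentric double, and set $\ell=R^{9/10}$. Fix a $1/R$-dense set $\mathcal E$ of at most $CR^{d-1}$ unit vectors. Fix also a partition of $\mathbb R^d$ into cubes of side $\ell$.

**Definition 4.1.** *The history $(x_j)$ is* **regular** *for $B$ if the following three conditions hold.*

(R1) *If $x_i\in2B$ and $|y-x_i|\le R$, then $v_i(y)\le C_1(|y-x_i|^2+\ell^2)$.*

(R2) *For every $i$ and every cube $W$ of the partition that meets $2B$, $|\mu_i(W)-\nu_i(W)|\le\ell^d/\log R$.*

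(R3) *Let $e\in\mathcal E$, let $r$ and $L$ be integers in $[2,R]$, and let $z\in\mathbb Z^d\cap2B$. Put $a_i=(1-|x_i-z|/L)_+$. Then for every $n$,*
$$\sum_{i<j\le n}a_i^2\,h_{e,r}(x_j-x_i)+\sum_{i\le j<n}a_i^2\int G_j(x_i+y)\,\psi_{e,r}(y)\,dy\le\ell^d.$$

**Lemma 4.2.** *There are constants $C_1$ and $R_1$ such that, for any ball $B$ of radius $R\ge R_1$, the history is regular for $B$ with probability at least $1-e^{-R}$.*

**Proof.** We begin with (R1). Fix an integer $r\in[\ell,4R]$. Let $g$ be the Green function of $B(0,r)\cap X$ with pole at $0$, extended by zero. In $\mathbb R^d$, truncate $g$ at its value on $\partial K(0)$. Then $\Delta g$ is the exit distribution $\pi_r$ of the ball, seen from $0$, minus a probability measure on $K(0)$. By (1.1),
$$\mathbb E\bigl[g(x_{j+1}-x_i)\mid\mathcal F_j\bigr]=\int G_j(x_i+y)\,d\pi_r(y)\qquad(j\ge i).$$
On $B(0,r)$ we have $g(y)\le C\log(3r/(1+|y|))$ if $d=2$, and $g(y)\le C(1+|y|)^{2-d}$ if $d\ge3$. Since the centers are separated, $\sum_jg(x_j-x_i)\le Cr^2$.

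Let $i$ be the time at which the $m$-th center falls in $2B$. This is a stopping time, and it is infinite unless $m\le CR^d$. Apply Lemma 1.1 to $\zeta_j=1_{\{j>i\}}g(x_j-x_i)$, with $b=C\log r$, $V=Cbr^2$ and $\tau=r^2$. Except with probability $2\exp(-cr^2/\log r)$,
$$\int v_i(x_i+y)\,d\pi_r(y)\le Cr^2.$$
Each $G_j$ is nonnegative and subharmonic. Compare it with the harmonic function that has the same boundary values, and apply Harnack's inequality ([LL, Chapter 6] on lattices). Summing over $j$ gives $v_i\le Cr^2$ on $B(x_i,r/2)$. Taking all $m$ and $r$ yields (R1).

For (R2), apply Lemma 1.1 to $\zeta_j=1_W(x_j)$, with $b=1$, $V=C\ell^d$ and $\tau=\ell^d/(2\log R)$.

For (R3), take $\zeta_j=\sum_{i<j}a_i^2h_{e,r}(x_j-x_i)$. By Proposition 3.2(a), $|\zeta_j|\le b=C\log R$, and at most $CR^d$ of the $\zeta_j$ are nonzero. Apply Lemma 1.1 with $V=Cb^2R^d$ and $\tau=\ell^d$, and use Proposition 3.2(b).

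We have excluded at most $R^C$ events. Since $d\ge2$, each has probability at most $2\exp(-cR^{8/5}/\log^2R)$. ∎

## § 5. Flat fronts

Throughout this section, $B_k$ is a sequence of balls with radii $R_k\to\infty$. For each $k$ we fix a history that is regular for $B_k$. The dependence of $x_i$, $\mu_i$ and $v_i$ on $k$ is left out of the notation. On a lattice we extend $v_i$ to be constant on each cell $x+Q$.

**Definition 5.1.** *A* **frame** *is a sequence of points $y_k\in\mathbb R^d$ and scales $r_k>0$ such that*
$$\operatorname{dist}(y_k,B_k)=o(R_k),\qquad r_k=o(R_k),\qquad R_k^{9/10}=o(r_k).$$

In a frame we write
$$\tilde x_j=\frac{x_j-y_k}{r_k},\qquad\tilde\mu=r_k^{-d}\sum_j\delta_{\tilde x_j},\qquad\tilde\mu_i=r_k^{-d}\sum_{j>i}\delta_{\tilde x_j},\qquad\tilde v_i(y)=\frac{v_i(y_k+r_ky)}{r_k^2}.$$
Convergence of measures means vague convergence as $k\to\infty$.

We will twice **zoom in** at a point $p$. Suppose that one of these measures converges to $\beta\,dy$, and that $\beta(p+t\,\cdot)\to\beta_0$ in $L^1_{\rm loc}$ as $t\to0$. Replace $(y_k,r_k)$ by $(y_k+r_kp,\,t_kr_k)$, where $t_k\to0$ sufficiently slowly. By a diagonal argument the result is a frame, in which the measure converges to $\beta_0\,dy$. This can be done for two measures at once.

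We need the following theorem of Caffarelli [C]; see also [PSU, Theorem 5.1].

**Theorem 5.2 (Caffarelli).** *Let $w\ge0$ be continuous on $\mathbb R^d$, with $w(y)=O(1+|y|^2)$. If $\Delta w=1_{\{w>0\}}$ in the sense of distributions, then $w$ is convex.*

**Lemma 5.3.** *Suppose $\tilde\mu\to\rho\,dy$ in some frame, where $\rho>0$ is constant. Let $i=i_k$ be indices for which $\tilde x_i$ stays bounded. Then along a subsequence, $\tilde v_i$ converges weak-star in $L^\infty_{\rm loc}$ to a convex function $w\ge0$, and*
$$\tilde\mu_i\to\Delta w=\rho\,1_{\{w>0\}}.$$

**Proof.** By (R1), a subsequence of $\tilde v_i$ converges to a function $w\ge0$ of at most quadratic growth. We may also suppose that $\tilde\mu_i\to\beta\,dy$, where $0\le\beta\le\rho$. The rescaled cubes in (R2) shrink to points, so the rescaled measures $\nu_i$ have the same limit as $\tilde\mu_i$. Test the equation $\Delta v_i=\nu_i$ against smooth functions. On a lattice, the rescaled discrete Laplacian of a test function converges uniformly to its Laplacian. In all cases we obtain $\Delta w=\beta$. Hence $w\in W^{2,p}_{\rm loc}$ for every finite $p$, and we may take $w$ continuous.

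The measures $\tilde\mu-\tilde\mu_i$ converge to $(\rho-\beta)\,dy$. Any point $y_0$ in the support of this limit is a limit of points $\tilde x_j$ with $j\le i$. Since $v_i\le v_j$, (R1) gives $w(y)\le C_1|y-y_0|^2$. Thus $w(y_0)=0$, and so $\beta=\rho$ almost everywhere on $\{w>0\}$.

On the other hand, the second derivatives of a $W^{2,p}$ function vanish almost everywhere on its zero set. Therefore $\beta=\rho1_{\{w>0\}}$, and Theorem 5.2 applies to $w/\rho$. ∎

The next lemma provides the direction of growth.

**Lemma 5.4.** *Suppose $\tilde\mu\to\rho\,dy$ in some frame, where $\rho>0$ is constant. After passing to a subsequence there are a new frame, a unit vector $e$, and indices $i_k$ such that*
$$\tilde\mu\to\rho\,dy,\qquad\tilde\mu_{i_k}\to\rho\,1_{\{y\cdot e>0\}}\,dy.\tag{5.1}$$
*Moreover, for every compactly supported $C^2$ function $u$ and every $M<\infty$,*
$$\int\tilde v_i(\tilde x_i+y)\,\partial_e^2u(y)\,dy-\int u(y-\tilde x_i)\,d\tilde\mu_i(y)\to0,\tag{5.2}$$
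*uniformly over the indices $i>i_k$ with $|\tilde x_i|\le M$.*

**Proof.** Let $i_k$ be a median of the indices $j$ with $|\tilde x_j|<1$, chosen among these indices. Let $w$ be given by Lemma 5.3. The set $Z=\{w=0\}$ is closed and convex, and it occupies half of the volume of the unit ball. So it has interior points and is not all of $\mathbb R^d$.

Expand a ball inside $Z$ until it touches $\partial Z$ at a point $p$, and let $e$ be its outer normal there. Then $Z$ lies between this ball and the half-space $\{(y-p)\cdot e\le0\}$. Zooming in at $p$ gives (5.1).

Now work in the new frame. Take any sequence of indices $i>i_k$ with $\tilde x_i$ bounded. Pass to a subsequence along which $\tilde x_i$ converges and Lemma 5.3 applies, with limit $w'$. Since $\tilde\mu_i\le\tilde\mu_{i_k}$, (5.1) shows that $w'$ vanishes on $\{y\cdot e\le0\}$. A convex function on $\mathbb R^d$ that is constant on a hyperplane is constant on every parallel hyperplane. So $w'$ depends only on $y\cdot e$, and
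$$\partial_e^2w'=\Delta w'=\lim\tilde\mu_i.$$
Thus the two terms of (5.2) have the same limit along this subsequence. The sequence of indices was arbitrary, so the convergence is uniform. ∎

## § 6. Density of the aggregate

We now apply the kernel of Section 3 at the front found in Section 5.

**Theorem 6.1.** *In each model of Section 1, for every $\varepsilon>0$ there is $R_0$ such that every ball $B$ of radius $R\ge R_0$ satisfies*
$$\mathbb P\bigl(\#(A_\infty\cap B)>(\kappa+\varepsilon)|B|\bigr)\le e^{-R}.$$

**Proof.** By Lemma 4.2 it suffices to show that, for large $R$, no regular history puts more than $(\kappa+\varepsilon)|B|$ centers in $B$. Suppose this fails along a sequence of balls $B_k$ with $R_k\to\infty$.

Rescale $B_k$ to the unit ball. Along a subsequence, the rescaled counting measures converge to $\beta\,dy$ with $0\le\beta\le1$. The average of $\beta$ over the unit ball is at least $\kappa+\varepsilon$. Zoom in at a Lebesgue point of $\beta$ in that ball where $\beta$ has a value $\rho>\kappa$. This gives a frame in which $\tilde\mu\to\rho\,dy$. Pass to the frame and the direction $e$ of Lemma 5.4.

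Fix $0<t<1$. Below, $o(1)$ refers to $k\to\infty$ with $t$ fixed, and the constants in $C$ and $O(t)$ do not depend on $t$. Use (R3) with directions $e_k\to e$, with $r=\lceil tr_k\rceil$ and $L=\lceil r_k\rceil$, and with $z$ an integer point nearest to $y_k+2r_ke$. At most $Cr_k^d$ of the weights $a_i$ are nonzero. They satisfy
$$|a_i-a_j|\le|\tilde x_i-\tilde x_j|,\qquad a_i=\chi(\tilde x_i)+o(1),\qquad\text{where }\chi(y)=(1-|y-2e|)_+.$$
When $a_i\ne0$, set
$$J_i=\int v_i(x_i+y)\,\psi(y)\,dy.$$
For large $k$, (R1) shows that $v_i$ is bounded on the support of the integrand. So we may let $n\to\infty$ in (R3), and we obtain
$$\sum_ia_i^2J_i\le-\sum_{i<j}a_i^2\,h(x_j-x_i)+o(r_k^d).\tag{6.1}$$

We first bound the right side. By Proposition 3.2(a),
$$0\le\sum_{i,j}a_ia_jh(x_j-x_i)\le\kappa\sum_ia_i^2+2\sum_{i<j}a_i^2h(x_j-x_i)+2\sum_{i<j}a_i\,|a_j-a_i|\,|h(x_j-x_i)|.$$
The support and decay of $h$ give $\sum_j|x_j-x_i|\,|h(x_j-x_i)|\le Cr$ for each $i$. So the last sum is at most $Ctr_k^d$. Together with (6.1), this yields
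$$2r_k^{-d}\sum_ia_i^2J_i\le\kappa\rho\int\chi^2+Ct+o(1).\tag{6.2}$$

Next we evaluate the left side of (6.2). Put $u=t^{-d}\varphi(\cdot/t)$. By Proposition 3.2(c) and (R1),
$$J_i=\int\tilde v_i(\tilde x_i+y)\,\partial_e^2u(y)\,dy+o(1),$$
uniformly in $i$, and the $J_i$ stay bounded as $k\to\infty$. If $i>i_k$, then (5.2) gives
$$J_i=r_k^{-d}\sum_{j>i}u(\tilde x_j-\tilde x_i)+o(1).$$
The support of $\chi$ lies in $\{y\cdot e\ge1\}$. By (5.1), only $o(r_k^d)$ indices $i\le i_k$ have $a_i\neq0$. Hence
$$2r_k^{-d}\sum_ia_i^2J_i=2r_k^{-2d}\sum_{i<j}a_i^2\,u(\tilde x_j-\tilde x_i)+o(1).$$

In the nonzero terms of the last sum, $|a_i^2-a_j^2|\le Ct$. Also $\sum_j|u(\tilde x_j-\tilde x_i)|\le Cr_k^d$ for large $k$. So replacing $2a_i^2$ by $a_i^2+a_j^2$ changes the right side by $O(t)$. Since $u$ is even, the order of arrival then disappears from the sum, and
$$\begin{aligned}2r_k^{-d}\sum_ia_i^2J_i&=\iint\chi(x)^2u(y-x)\,d\tilde\mu(x)\,d\tilde\mu(y)+O(t)+o(1)\\&=\rho^2\int\chi^2+O(t)+o(1).\end{aligned}\tag{6.3}$$

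Compare (6.2) and (6.3), let $k\to\infty$, and then let $t\to0$. We find $\rho^2\le\kappa\rho$, which contradicts $\rho>\kappa$. ∎

**Corollary 6.2.** *Almost surely, every compact set $E\subset\mathbb R^d$ satisfies*
$$\limsup_{t\to\infty}\,t^{-d}\,\#(A_\infty\cap tE)\le\kappa|E|.$$
*In particular, almost surely,*
$$\liminf_{n\to\infty}\,n^{-1/d}\max_{j\le n}|x_j|\ge\bigl(\kappa\,|B(0,1)|\bigr)^{-1/d}.$$

**Proof.** For an integer $m$, consider the balls $B(z,\sqrt m)$ with $z\in\mathbb Z^d$ and $|z|\le m^2$. By Theorem 6.1 and the Borel–Cantelli lemma, almost surely each of them contains at most $(\kappa+o(1))|B(0,\sqrt m)|$ centers as $m\to\infty$. This event does not depend on $E$.

Take $m=\lceil t\rceil$. Each point of $tE$ lies in $(1+o(1))|B(0,\sqrt m)|$ of these balls. Since $E$ is compact, at most $t^d(|E|+o(1))$ of the balls meet $tE$. Counting incidences between centers and balls proves the first statement. The second is the case where $E$ is the closed unit ball. ∎

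On $\mathbb Z^2$, for example, the radius is at least $(1-o(1))\sqrt{n/(\pi-1)}$. In the Euclidean model it is at least $(1-o(1))(dn)^{1/d}$ particle radii.

Let $P=1$ in the lattice models. In the Euclidean model let $P$ be the largest density of a packing of equal balls in $\mathbb R^d$. A region of volume $n/P$ then has asymptotically just enough room for $n$ particles. Taking $t=(n/P)^{1/d}$ in Corollary 6.2 gives the following.

**Corollary 6.3.** *Almost surely, every compact set $E$ of volume one satisfies*
$$\liminf_{n\to\infty}\frac1n\,\#\bigl(A_n\setminus(n/P)^{1/d}E\bigr)\ge\alpha=1-\frac\kappa P.$$

On $\mathbb Z^d$ and in $\mathbb R^2$, this replaces the small constants of [DJ, Corollaries 1.2 and 1.5] by the values listed in the Introduction. For $d=3,\dots,9$ there are lattice packings with densities exceeding
$$0.74,\quad0.61,\quad0.46,\quad0.37,\quad0.29,\quad0.25,\quad0.14$$
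respectively [CS, Chapter 1]. Each of these is larger than $1/d$. So $\alpha>0$, and Euclidean DLA has no limit shape of optimal packing density in these dimensions. The argument needs no knowledge of $P$ beyond these lower bounds. It gives nothing in dimensions where $P\le1/d$, and these include $d=24$.

## Appendix. A cutoff for lattices

A radial mollifier has no exact mean value property on a lattice. We use a polynomial in the Laplacian instead.

**Lemma A.1.** *On each lattice of Section 1 there are even functions $\varphi_r$, supported in $B(0,Cr)$, with $0\le\hat\varphi_r\le1$ and $\hat\varphi_r(0)=1$. They satisfy (3.6) for an even, compactly supported $C^2$ function $\varphi$ of integral one. The function $h$ defined by (3.5) is supported in $B(0,Cr)$ and satisfies $|h(y)|\le C(1+|y|)^{-d}$.*

**Proof.** Let $\Lambda=2\gamma\,\#S$, so that $0\le\lambda\le\Lambda$. Write $\lambda(\xi)=\Lambda\sin^2\theta$ with $0\le\theta\le\pi/2$, and set
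$$p(\xi)=\Bigl(\frac{\sin r\theta}{r\sin\theta}\Bigr)^2,\qquad\hat\varphi_r=p^{\,m},\qquad m=2d+2.$$
The Fejér kernel $p$ is a polynomial in $\lambda$ of degree $r-1$, equal to $1$ at $\lambda=0$. So $\hat\varphi_r$ and $(1-\hat\varphi_r)/\lambda$ are polynomials in $\lambda$ of degree less than $mr$. This proves the statements about the supports of $\varphi_r$ and $h$.

On $T$ we have
$$0\le p(\xi)\le\min\bigl(1,\,C(r|\xi|)^{-2}\bigr).\tag{A.1}$$
Hence (3.6) holds with
$$\hat\varphi(\eta)=\Bigl(\frac{\sin(|\eta|/\sqrt\Lambda)}{|\eta|/\sqrt\Lambda}\Bigr)^{2m}.$$
The decay of $\hat\varphi$ shows that $\varphi\in C^2$. By dominated convergence, $r^d\varphi_r(y)-\varphi(y/r)\to0$ uniformly. So $\varphi$ has compact support, and its integral is $\hat\varphi(0)=1$.

It remains to prove the decay of $h$. Bernstein's inequality gives $|D^np|\le Cr^n$ for $n\le d+1$. By the product rule and (A.1),
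$$|D^n(p^m)|\le Cr^np^{\,m-n}\le C|\xi|^{-n}\quad\text{on }T,\qquad0\le n\le d+1.$$
The functions $\hat\sigma$ and $\lambda$ have bounded derivatives and vanish to second order at $0$, and $\lambda\ge c|\xi|^2$ on $T$. So $\hat\sigma/\lambda$ satisfies the same bounds. Therefore $|D^n\hat h|\le C|\xi|^{-n}$ on $T$ for $n\le d+1$, uniformly in $r$ and $e$.

For $|y|\ge1$, split the inversion integral for $h(y)$ by a smooth cutoff at $|\xi|\approx c/|y|$. The inner part is at most $C|y|^{-d}$. The outer integrand is smooth and periodic. After $d+1$ integrations by parts, the outer part is at most
$$C|y|^{-d-1}\int_{|\xi|>c/|y|}|\xi|^{-d-1}d\xi\le C|y|^{-d}.$$
Since $h$ is bounded, the lemma follows. ∎
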